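\documentclass{article}
\usepackage{amssymb,amsmath,tikz,hyperref}

\newtheorem{theorem}{Theorem}

\title{Compact packings of space\\ beyond close-packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A sphere packing is compact when its contacts form the edges of a tiling by tetrahedra.
With two or three sizes of spheres, every such packing is a close-packing with filled holes, and Fernique asked whether any other structure exists.
We show that one does: for every $n\geq 5$, there is a compact packing with $n$ sizes whose largest spheres form a simple cubic lattice.
\end{abstract}

\section{Introduction}

A {\em packing} is a family of closed balls, called {\em spheres}, whose interiors are pairwise disjoint.
Its {\em contact graph} has a vertex at each center and an edge for each pair of tangent spheres.
A packing of $\mathbb{R}^3$ is {\em compact} if this graph is the $1$-skeleton of a face-to-face tiling by tetrahedra.
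The notion comes from the planar one of Fejes T\'oth \cite{FT64}, with triangles in place of tetrahedra.
It is a natural source of dense crystal structures made of spheres of several sizes.\\

In the plane, compact packings come in many shapes.
They exist for $9$ size ratios with two discs \cite{Ken06} and for $164$ pairs of ratios with three discs \cite{FHS21}, and most of them are unrelated to the hexagonal packing.
For each of the $9$ ratios, the maximal density is attained by a compact packing \cite{BF22}.\\

In space, a single family has been found so far.
It is based on the {\em close-packings}, that is, the dense stackings of hexagonal layers of equal spheres.
Fernique proved that a compact packing with two sizes is a close-packing with a sphere in each octahedral hole \cite{Fer21}.
He then showed that four sets of three sizes allow compact packings, all of which are again close-packings with filled holes \cite{Fer19}.
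He asked there whether some set of sizes allows a compact packing of another kind, and whether four sizes are enough.
Kikianty and Messerschmidt raised a similar question in arbitrary dimension \cite[Question 1.4]{KM23}.\\

There is a reason to expect a negative answer.
A sphere has four degrees of freedom, while a tiling by tetrahedra typically has about six or seven edges per vertex, each of which is an equation.
The answer is nevertheless positive.
Call {\em simple cubic} the packing of unit spheres centered on the vertices of a tiling by cubes of side $2$.

\begin{theorem}\label{th:main}
For every $n\geq 5$, there is a periodic compact packing of $\mathbb{R}^3$ with exactly $n$ sizes of spheres whose largest spheres form the simple cubic packing.
For $n=5$, one can take the radii
$$
1,\qquad
\frac12,\qquad
\frac{2(\sqrt7-2)}{3},\qquad
\frac{2(4-\sqrt7)}{9},\qquad
\frac{2(11-3\sqrt7)}{29}.
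$$
These five radii allow uncountably many pairwise non-similar compact packings in which the unit spheres form the simple cubic packing, no three equal spheres are mutually tangent, and no proper subset of the spheres is compact.
\end{theorem}

These packings thus contain no close-packed layer at any scale, and they do not arise by inserting spheres into another compact packing.
Their density is about $0.815$, although the unit spheres cover only $\pi/6\simeq 0.524$ of the space.
The phenomenon is not isolated: a second structure exists over a different number field.

\begin{theorem}\label{th:cubic}
There is a compact packing of $\mathbb{R}^3$ with spheres of radii
$$
1,\qquad
\sqrt3-1,\qquad
1-\frac{1}{\sqrt3},\qquad
2-\sqrt3,\qquad
3\sqrt3-5,\qquad
3-\frac{5}{\sqrt3},
$$
whose unit spheres form the simple cubic packing and which has all the symmetries of a checkerboard coloring of the cubes.
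\end{theorem}

Let us say what is not settled.
By \cite{Fer21,Fer19} and Theorem~\ref{th:main}, the least number of sizes in a compact packing which does not come from a close-packing is four or five; we do not know which.
We do not claim that our packings are the densest ones for their sizes.
Last, the question of \cite{KM23} asks for a compact packing which is not obtained by filling the holes of a lattice packing.
Ours are such packings if holes are to be filled separately, as in \cite{Fer21,Fer19}, since their tetrahedra cross every face of the cubes.
Their largest spheres do still form a lattice, however, and we know no example where the largest spheres are pairwise disjoint.\\

The idea behind both constructions is the following; the proofs do not depend on it.
A $4$-polytope whose edges are tangent to a sphere defines a sphere packing.
Such packings were glued together in \cite{KS94,EKZ03} to obtain many contacts, and some of the hole fillings of \cite{Fer19} are of this kind.
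The cube is the vertex figure of the $24$-cell, and the triangular prism is that of the rectified $5$-cell.
Each of these two cells can therefore be filled in two complementary ways: with the vertex itself, or with the rest of the polytope.
Neither filling, used alone, closes up across the square faces.
The two do close up when they alternate.\\

Section~\ref{sec:contacts} gives coordinates in which contacts are easy to check by hand.
Section~\ref{sec:cube} places spheres of five sizes in a cube, and Section~\ref{sec:tetrahedra} cuts a polyhedron derived from this cube into tetrahedra.
Copies of the cube are assembled in Section~\ref{sec:assembling}, which proves Theorem~\ref{th:main} for $n=5$.
Section~\ref{sec:more} deals with larger $n$, and Section~\ref{sec:second} proves Theorem~\ref{th:cubic}.

\section{Contacts}
\label{sec:contacts}

We use the augmented curvature-center coordinates of \cite{LMW02}.
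A sphere of center $p$ and radius $r$ is described by
$$
k=\frac1r,\qquad X=\frac pr,\qquad \widehat k=\frac{|p|^2-r^2}{r},
$$
so that $k\widehat k=|X|^2-1$.
For two spheres, set
\begin{equation}\label{eq:delta}
\delta=\frac{|p-p'|^2-r^2-r'^2}{2rr'}=\frac{k\widehat k'+k'\widehat k}{2}-X\cdot X'.
\end{equation}
The spheres are externally tangent if $\delta=1$, and they are disjoint if $\delta>1$.
When they have the same $k$ and the same $\widehat k$, this simplifies to
\begin{equation}\label{eq:same}
\delta=\tfrac12|X-X'|^2-1.
\end{equation}

These coordinates show what has to happen at a face of a cube.
The spheres tangent to the four unit spheres centered at $(0,\pm1,\pm1)$ are given by
$$
k=1+\sqrt2\cos\alpha,\qquad X=(\sqrt2\sin\alpha,0,0),\qquad \widehat k=1-\sqrt2\cos\alpha.
$$
Two of them have $\delta=1-2\cos(\alpha-\alpha')$, so they are tangent exactly when their angles differ by $90^\circ$.
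The largest spheres which fit in the two adjacent cubes have angles $\pm75^\circ$, hence do not touch.
In our first packing, a face is crossed either by two spheres with angles $\pm45^\circ$ or by a single sphere which serves both cubes.
In the second one, the angles are $75^\circ$ and $-15^\circ$.

\section{A cube with five sizes}
\label{sec:cube}

Let $K=[-1,1]^3$ and $s=\sqrt7/2$, so that $s^2=7/4$.
Consider the spheres of Tab.~\ref{tab:five} and all their images by changes of signs of the coordinates.
We call them the {\em spheres of $K$}.
There are eight of type $A$, two of each of the types $B$, $C$ and $C'$, and four of each of the types $D$ and $E$.
Their radii are those of Theorem~\ref{th:main}.
The spheres $C'$ are centered outside $K$: they will be the spheres $C$ of neighboring cubes.

\begin{table}[hbtp]
\centering
\begin{tabular}{l|lll|ll}
 & $k$ & $X$ & $\widehat k$ & radius & center\\
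\hline
$A$  & $1$ & $(1,1,1)$ & $2$ & $1$ & $(1,1,1)$\\
$B$  & $2$ & $(0,0,1)$ & $0$ & $0.5$ & $(0,0,0.5)$\\
$C$  & $s+1$ & $(s+\frac12,0,0)$ & $1$ & $0.431$ & $(0.785,0,0)$\\
$C'$ & $s+1$ & $(0,s+\frac32,0)$ & $3$ & $0.431$ & $(0,1.215,0)$\\
$D$  & $s+2$ & $(1,s+\frac12,0)$ & $1$ & $0.301$ & $(0.301,0.549,0)$\\
$E$  & $\frac32s+\frac{11}4$ & $(0,s+2,s+\frac12)$ & $s+\frac32$ & $0.211$ & $(0,0.702,0.385)$
\end{tabular}
\caption{The spheres of $K$, up to signs: exact coordinates (left) and rounded values (right).}
\label{tab:five}
\end{table}

Formula~\eqref{eq:delta} gives the values of Tab.~\ref{tab:delta}.
For instance, for $D$ and $E$,
$$
\delta=\tfrac12\Big((s+2)(s+\tfrac32)+\tfrac32s+\tfrac{11}4\Big)-(s+\tfrac12)(s+2)
=\big(\tfrac52s+\tfrac{15}4\big)-\big(\tfrac52s+\tfrac{11}4\big)=1.
$$

\begin{table}[hbtp]
\centering
\begin{tabular}{l|ccccc}
     & $B$ & $C$ & $C'$   & $D$ & $E$\\
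\hline
$A$  & $1$ & $1$ & $1$    & $1$ & $1$\\
$B$  &     & $1$ & $3$    & $1$ & $1$\\
$C$  &     &     & $2s+2$ & $1$ & $2s+3$\\
$C'$ &     &     &        & $1$ & $1$\\
$D$  &     &     &        &     & $1$
\end{tabular}
\caption{The value of $\delta$ for each pair of spheres of Tab.~\ref{tab:five}.}
\label{tab:delta}
\end{table}

Changing the sign of the $i$-th coordinate of one of the two spheres adds $2X_iX'_i\geq 0$ to $\delta$.
For two spheres of the same type we use \eqref{eq:same}, noting that every non-zero entry of $X$ is at least $1$.
It follows that the spheres of $K$ have disjoint interiors, and that their contacts are as follows.
\begin{itemize}
\item
Two spheres of different types are tangent if and only if their types are not $BC'$, $CC'$ or $CE$, and their centers have no coordinate with opposite signs.
\item
Two spheres of the same type are tangent if and only if they are two $A$'s on an edge of $K$, the two $B$'s, or two $D$'s which differ only by the sign of $x$.
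\end{itemize}

We can now list the sets of four mutually tangent spheres of $K$.
No type occurs three times.
If a type occurs twice, then the two centers differ by the sign of one coordinate, and this coordinate must vanish for the two other spheres.
This leaves twelve kinds of sets (Tab.~\ref{tab:tetrahedra}).
The same rules show that every smaller set of mutually tangent spheres of $K$ is contained in one of these.

\begin{table}[hbtp]
\centering
\begin{tabular}{l|l}
four different types & $ABCD$,\ \ $ABDE$,\ \ $AC'DE$\\
two $A$'s differing in $x$ & $AABE$,\ \ $AAC'E$\\
two $A$'s differing in $y$ & $AABC$\\
two $A$'s differing in $z$ & $AACD$,\ \ $AAC'D$\\
other repetitions & $BBCD$,\ \ $BBDD$,\ \ $BDDE$,\ \ $C'DDE$
\end{tabular}
\caption{The sets of four mutually tangent spheres of $K$.}
\label{tab:tetrahedra}
\end{table}

\section{Tetrahedra}
\label{sec:tetrahedra}

From now on, a letter denotes both a sphere and its center.
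The cube $K$ is the union of two pyramids and four prisms.
The pyramids have an apex $B$ and a face $z=\pm1$ as base.
The prisms are
$$
|y|\leq x\leq 1,\qquad |z|\leq\tfrac12(1+x),
$$
and its images by quarter turns around the $z$-axis.
Two consecutive prisms share a trapezoid $AABB$, which lies in a plane $x=\pm y$.\\

Call {\em dent} the pyramid with apex $C$ over the nearest face $x=\pm1$, and {\em bump} the pyramid with apex $C'$ over the nearest face $y=\pm1$.
They are congruent, since both have height $1/(2s+2)$.
The {\em core} of $K$ is the union of the four prisms, with the two dents removed and the two bumps added.
Its boundary consists of triangles $AAB$, $AAC$ and $AAC'$.
We show in three steps that the tetrahedra of Tab.~\ref{tab:tetrahedra} tile the core face-to-face (Fig.~\ref{fig:section}).\\

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=1.9]
\draw[gray,dashed] (-1,-1) rectangle (1,1);
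\foreach \i in {-1,1}{
  \draw[gray] (\i*0.7847,0) circle (0.4305);
  \draw[gray] (0,\i*1.2153) circle (0.4305);
  \foreach \j in {-1,1}{
    \draw[gray] (\i*0.3009,\j*0.5486) circle (0.3009);
    \draw[thick] (0,0)--(\i*0.3009,\j*0.5486)--(\i,\j)--(\i*0.7847,0)--cycle;
    \draw[thick] (\i,\j)--(0,\j*1.2153)--(\i*0.3009,\j*0.5486)--(0,\j*0.5486);
    \draw[thick] (\i*0.3009,\j*0.5486)--(\i*0.7847,0);
    \fill (\i,\j) circle (0.03);
  }
}
\fill (0,0) circle (0.03);
\node at (1.15,1.08) {$a_+$};
\node at (-1.15,1.08) {$a_-$};
\node at (0.2,0.11) {$b$};
\node at (0.92,0) {$C$};
\node at (0,1.36) {$C'$};
\node at (0.41,0.76) {$D_+$};
\node at (-0.41,0.76) {$D_-$};
\end{tikzpicture}
\caption{
Section of the core and of its tetrahedra by the plane $z=0$, with the cube dashed.
The dots are the contact points of two $A$'s or of the two $B$'s.
The spheres $E$ lie above and below the triangles $C'DD$.
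}
\label{fig:section}
\end{figure}

{\bf Prisms with a dent}.
The point $C$ is interior to the prism on the side $x>0$.
Cone the five faces of this prism from $C$ and remove the dent.
What remains is two tetrahedra $AABC$ and two pyramids with apex $C$ over the trapezoids.
The side $x<0$ is symmetric.\\

{\bf Prisms with a bump}.
Consider the side $y>0$, the other one being symmetric.
In the plane $z=0$, let $b=(0,0)$ and $a_\pm=(\pm1,1)$, and let $D_\pm$ be the two points $D$ on this side.
The prism and its bump form the set $|z|\leq H(x,y)$ over the kite $b\,a_+C'a_-$.
Here $H$ is affine on the triangles $b\,a_+a_-$ and $C'a_+a_-$, with
$$
H(b)=\tfrac12,\qquad H(a_\pm)=1,\qquad H(C')=0.
$$
The points $D_\pm$ cut the kite into the six triangles
$$
b\,a_\pm D_\pm,\qquad b\,D_+D_-,\qquad a_\pm C'D_\pm,\qquad C'D_+D_-.
$$
Let $h$ be affine on each of them, equal to $H$ at the four corners of the kite and to $0$ at $D_\pm$.
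Over these triangles, the set $|z|\leq h$ consists respectively of two pyramids with apex $D_\pm$ over the trapezoids, a tetrahedron $BBDD$, two tetrahedra $AAC'D$, and a flat triangle.\\

The graphs of $h$ and $H$ together form a closed surface made of eight triangles.
Its vertices are $A_\pm=(\pm1,1,1)$, $B=(0,0,\frac12)$, $C'$ and $D_\pm$.
In the coordinates $(k,X)$, Tab.~\ref{tab:five} gives
$$
A_++D_-\;=\;A_-+D_+\;=\;B+C'\;=\;\big(s+3,\ (0,s+\tfrac32,1)\big).
$$
The three segments $A_+D_-$, $A_-D_+$ and $BC'$ therefore cross at a common interior point.
They are not coplanar, so they are the diagonals of a convex octahedron, whose faces are our eight triangles.
Since $h<H$ at $D_\pm$, this octahedron is the set $h\leq z\leq H$.\\

The point $E\simeq(0,0.702,0.385)$ is interior to this octahedron.
Indeed, on the vertical line through $E$, the planes of the two upper faces and of the six lower faces have the following heights, up to $0.01$:
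$$
\begin{array}{cc|cccc}
AAB & AAC' & ABD & BDD & AC'D & C'DD\\
\hline
0.85 & 2.39 & -1.34 & -0.14 & -0.26 & 0
\end{array}
$$
Coning the faces from $E$ cuts the octahedron into eight tetrahedra, which are those of Tab.~\ref{tab:tetrahedra} containing this sphere $E$.
The mirror octahedron $-H\leq z\leq -h$ is cut in the same way.\\

{\bf Trapezoids}.
Each trapezoid now carries a pyramid with apex $C$ on one side and a pyramid with apex $D$ on the other side.
Up to signs, the segment $CD$ meets the plane of the trapezoid at approximately $(0.417,0.417,0)$, which is interior to the trapezoid.
The union of the two pyramids is thus cut into four tetrahedra around the edge $CD$: one $AACD$, one $BBCD$ and two $ABCD$.\\

The trapezoids were the only non-triangular faces of our pieces, and no triangular face has been subdivided.
We thus have a face-to-face tiling of the core, and its tetrahedra are exactly those of Tab.~\ref{tab:tetrahedra}.

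\section{Assembling the cubes}
\label{sec:assembling}

Call the faces $z=\pm1$, $x=\pm1$ and $y=\pm1$ of $K$ respectively its {\em chain}, {\em dent} and {\em bump} faces.
Tile the space by the cubes $K+2v$, $v\in\mathbb{Z}^3$, and put in each one an isometric copy of the spheres of $K$.
We require the following {\em matching rule}: a chain face meets a chain face, and a dent face meets a bump face.
Adjacent cubes then share their spheres $A$, and each sphere $C'$ of a cube is a sphere $C$ of its neighbor.\\

The rule is easy to satisfy.
Make all the chain faces horizontal and, in each horizontal layer of cubes, alternate the two remaining orientations as on a checkerboard.
Each layer can be set in two ways, independently of the others.
This gives uncountably many assemblies, periodic ones among them.
A similarity between two assemblies must preserve the lattice of unit spheres, so there are uncountably many of them up to similarity.
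Let us check that every assembly is a compact packing.\\

{\bf Packing}.
We determine the spheres which meet a given cube.
A sphere $A$ meets only the eight cubes around its center.
A sphere $C$ lies within distance $0.646<1$ of the center of a dent face.
It thus meets only the two cubes sharing this face, and it is one of the spheres of each of them.
The spheres $D$ and $E$ lie in the interior of their cube.
A sphere $B$ lies in its cube and touches the boundary only at the center of a chain face, where it is tangent to a sphere $B$ of the next cube.
Two spheres which meet are therefore either such a pair of $B$'s or two spheres of the same cube.
By Section~\ref{sec:cube}, we have a packing.\\

{\bf Tiling}.
Each bump fills a dent of the neighboring cube.
The space is thus tiled by the cores and by the bipyramids with two apexes $B$ over the chain faces.
Cut each bipyramid into four tetrahedra $AABB$ around its axis, and each core as in Section~\ref{sec:tetrahedra}.
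Cores and bipyramids meet along whole triangles, so this is a face-to-face tiling by tetrahedra.
Its edges are exactly the contacts, hence the packing is compact.\\

{\bf Minimality}.
The contacts listed above contain no triangle of equal spheres.
Four mutually tangent spheres include at most two $A$'s and at most one sphere of the size of $C$, hence at least one $B$, $D$ or $E$.
All the neighbors of this sphere are spheres of its cube, except, for a $B$, the next $B$ across a chain face.
The only common neighbors of these two $B$'s are the four $A$'s of that face.
Any four mutually tangent spheres thus form a tetrahedron of our tiling.
A compact subset of the packing has to tile the space with such tetrahedra, so it uses all of them and is the whole packing.\\

This proves Theorem~\ref{th:main} for $n=5$.
Each cube accounts for one sphere $A$, two $B$'s, two $C$'s, four $D$'s and four $E$'s, which gives the density $0.8148\ldots$

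\section{More sizes}
\label{sec:more}

Start from a periodic assembly whose chain faces are horizontal.
We add sizes by repeatedly putting four spheres into a tetrahedral hole, as was done for regular tetrahedra in \cite{Fer19}.\\

Consider spheres which touch the line $y=0$, $z=1$ and are centered in the plane $z=1$ or in the plane $y=0$.
Say that such a sphere has {\em parameter} $g$ if its radius is $1/g^2$.
Take two of them, with parameters $g$ and $g'$ and with abscissas differing by $\Delta\geq0$.
They are tangent when $\Delta$ equals
$$
\frac{2}{gg'},\qquad \frac{\sqrt2}{gg'}\qquad\text{or}\qquad 0,
$$
according to whether they lie on the same side of the line, at a right angle or on opposite sides.
They are disjoint for larger $\Delta$.
A {\em cross} $(a,b)$ consists of two opposite tangent spheres of parameter $a$ and, at a right angle, two opposite tangent spheres of parameter $b$, with $\Delta=\sqrt2/(ab)$ between the two pairs.
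These four spheres are mutually tangent.
The tetrahedron $AABB$ with vertices $(1,\pm1,1)$ and $(0,0,1\pm\frac12)$ is a cross $(1,\sqrt2)$.\\

Given a cross $(a,b)$, let $\xi$ be the affine function of $x$ equal to $0$ at the $b$-pair and to $1$ at the $a$-pair.
Set
$$
a'=a+\sqrt2\,b,\qquad b'=b+\sqrt2\,a.
$$
Put an $a'$-pair parallel to the $a$-pair at $\xi=a/a'$, and a $b'$-pair parallel to the $b$-pair at $\xi=1-b/b'$.
We have
$$
1-\frac a{a'}=\frac{\sqrt2\,b}{a'},\qquad
1-\frac b{b'}=\frac{\sqrt2\,a}{b'},\qquad
1-\frac a{a'}-\frac b{b'}=\frac{ab}{a'b'}.
$$
Multiplying by $\sqrt2/(ab)$ shows that the new spheres form a cross $(a',b')$.
It also shows that each of them is tangent to three spheres of the old cross and disjoint from the fourth.\\

The new contacts cut the old tetrahedron into $15$ tetrahedra, as follows.
Its section by the plane $z=1$ is a triangle, with the two $a$-centers as base and with its apex at $\xi=0$.
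The $a'$-centers are interior to this triangle, because $1/a'^2<1/(aa')$.
They cut it into a trapezoid and three triangles.
The latter, joined to the $b$-centers, give three tetrahedra.
What remains is two pyramids over the trapezoid, with the $b$-centers as apexes.
The line through a $b$-center and the $b'$-center on the same side meets the plane $z=1$ at $\xi=b'/(b+b')$, which lies between $1-b/b'$ and $1$.
Each $b'$-center is thus interior to one of the pyramids.
Coning from these two points gives eight tetrahedra and a bipyramid over the trapezoid, which we cut into four tetrahedra around its axis.
The faces of the old tetrahedron are not subdivided.\\

Now iterate inside the new cross.
Since $a'<\sqrt2\,b'$ and $b'<\sqrt2\,a'$, every sphere inserted after the cross $(a',b')$ has a parameter $g>\sqrt2\max(a',b')$.
Its abscissa lies between those of the $a'$-pair and of the $b'$-pair.
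It thus differs from that of the $a$-pair by at least $\sqrt2/(ab')>2/(ag)$, and from that of the $b$-pair by at least $\sqrt2/(a'b)>2/(bg)$.
This sphere is therefore disjoint from the cross $(a,b)$.\\

All the inserted spheres have radius at most $\frac18$ and abscissa in $[\frac13,\frac12]$.
They lie in the slab $|z-1|\leq\frac14$, which meets no sphere $C$, $D$ or $E$, and they miss every sphere $A$ or $B$ other than those of the first cross.
The packing thus stays compact.
Each step brings two new sizes, because $a'^2-b'^2=b^2-a^2=\pm1$ and $\min(a',b')>\max(a,b)$.\\

To add just one size, take another tetrahedron $AABB$, far from the first, and insert the sphere tangent to its four spheres.
In the coordinates above, this sphere has radius $2/\sqrt3-1\simeq0.155$ and center $(1-1/\sqrt3,0,1)$, which is interior to the tetrahedron.
It meets no other sphere, for the same reasons as before, and its size is new.
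Every $n\geq5$ is reached in this way.
Repeating the insertions along a sparse enough lattice of periods completes the proof of Theorem~\ref{th:main}.

\section{A second structure}
\label{sec:second}

We now prove Theorem~\ref{th:cubic}.
Color the cubes in black and white as a checkerboard, with $K$ black, and let $t=\sqrt3$.
Consider the spheres of Tab.~\ref{tab:six} and their images by the $48$ symmetries of $K$, and translate them to every black cube.
Besides the spheres $A$, each white cube contains a central sphere $W$.
Each black cube has a sphere $F$ near each face, an inner cube of eight spheres $I$, twelve spheres $J$, six spheres $G$ and a central sphere $Z$.
The radii are those of Theorem~\ref{th:cubic}, $J$ and $Z$ having the same size.

\begin{table}[hbtp]
\centering
\begin{tabular}{l|lll|ll}
 & $k$ & $X$ & $\widehat k$ & radius & center\\
\hline
$A$ & $1$ & $(1,1,1)$ & $2$ & $1$ & $(1,1,1)$\\
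$W$ & $(t+1)/2$ & $(t+1,0,0)$ & $t+3$ & $0.732$ & $(2,0,0)$\\
$F$ & $(t+3)/2$ & $(2,0,0)$ & $3-t$ & $0.423$ & $(0.845,0,0)$\\
$I$ & $t+2$ & $(1,1,1)$ & $4-2t$ & $0.268$ & $(0.268,0.268,0.268)$\\
$J$ & $(3t+5)/2$ & $(t+1,t+1,0)$ & $t+1$ & $0.196$ & $(0.536,0.536,0)$\\
$Z$ & $(3t+5)/2$ & $(0,0,0)$ & $5-3t$ & $0.196$ & $(0,0,0)$\\
$G$ & $(5t+9)/2$ & $(t+1,0,0)$ & $t-1$ & $0.113$ & $(0.309,0,0)$
\end{tabular}
\caption{The spheres of the second structure, up to the symmetries of $K$.}
\label{tab:six}
\end{table}

\medskip

{\bf Packing}.
For the spheres of Tab.~\ref{tab:six}, formula~\eqref{eq:delta} gives $\delta=1$ for the pairs
$$
AW,\ AF,\ AI,\ AJ,\ WF,\ FI,\ FJ,\ FG,\ IJ,\ IZ,\ IG,\ ZG.
$$
It gives $3$ for $FZ$, $5$ for $AZ$, $5+4t$ for $WZ$, $7+4t$ for $WG$, and $3+2t$ for $AG$, $WI$, $WJ$, $JZ$ and $JG$.
The entries of each $X$ are non-negative and non-increasing.
Applying a symmetry of $K$ to one sphere of a pair therefore cannot increase $X\cdot X'$, nor decrease $\delta$.
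The tangent pairs of different types are thus the images of the twelve pairs above.
By \eqref{eq:same}, spheres of the same type do not overlap, and they touch only along the edges of the cube of $A$'s and of the cube of $I$'s.\\

The spheres $W$, $I$, $J$, $Z$ and $G$ lie in the interior of their cube.
A sphere $F$ lies within distance $0.578<\sqrt2/2$ of the center of a face.
It thus meets only the two cubes sharing this face, and no other $F$.
There are consequently no overlaps and no further contacts.\\

{\bf Tiling}.
Cone each white cube from $W$.
Cut each black cube into the inner cube of $I$'s and six frusta, one for each face.
Cone the inner cube from $Z$, and each frustum from the point $F$ in its interior.
The resulting pyramids pair up along their bases into three kinds of bipyramids.
\begin{enumerate}
\item
Over a square $AAAA$, the apexes are $W$ and $F$.
We cut the bipyramid into four tetrahedra around its axis $WF$.
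\item
Over a square $IIII$, the apexes are $Z$ and $F$.
The bipyramid is convex and has a point $G$ on its axis, from which we cone it.
\item
Over a trapezoid $AAII$, the apexes are two points $F$.
A point $J$ is interior to the trapezoid.
We cone the trapezoid from $J$ and join the four triangles to both apexes.
\end{enumerate}
This is a face-to-face tiling by tetrahedra.
Its edges have the types $AA$, $II$ and the twelve types listed above, and they are exactly the contacts.
The packing is thus compact, and it has the required symmetries by construction.
This proves Theorem~\ref{th:cubic}.

\end{document}
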